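\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the possible rank functions of a differential poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which integer sequences are rank functions of differential posets. We first give, for every $r$, a system of linear inequalities all of whose solutions are rank functions of $r$-differential posets. As a byproduct, we show that the Interval Property fails for every $r\geq 3$. In the second part, we prove that \emph{every} sequence of positive integers whose consecutive ratios converge to a real number greater than $21/4$ coincides, from some point on, with the rank function of a differential poset. It follows that, for $r\geq 6$, the exponential growth rates of $r$-differential posets fill the entire interval from $21/4$ up to the growth rate $\varphi_r$ of the Fibonacci poset. We also characterize the fast-growing rank functions up to constant factors, and show that the number of rank functions up to rank $n$ is $\varphi_r^{n^2/2}n^{-n}e^{O(n)}$. We end with some open questions.
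\end{abstract}

\section{Introduction}

Differential posets were defined by Stanley \cite{St} in 1988, in order to isolate the properties of the Young lattice $Y$ that are responsible for its enumerative behavior. The basic $r$-differential examples are the Cartesian power $Y^r$, whose rank function grows like $e^{\pi\sqrt{2rn/3}}$ up to a polynomial factor, and the Fibonacci poset $Z(r)$, whose rank function is given by $Z_0=1$, $Z_1=r$ and $Z_{n+1}=rZ_n+Z_{n-1}$. The latter grows like the $n$-th power of
$$\varphi_r=\frac{r+\sqrt{r^2+4}}{2}.$$

Most of what is known about the rank function $p_n$ of an arbitrary $r$-differential poset consists of restrictions. Miller \cite{Mi} proved that $p_n$ is strictly increasing for $n\geq 1$, and Gaetz and Venkataramana \cite{GV} gave better bounds for its first difference. Stanley and Zanello \cite{SZ} showed that $p_n\gg n^ae^{2\sqrt{rn}}$ for some constant $a$, and Byrnes \cite{B} that $p_n\leq Z_n$ (see also \cite{Q}).

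Less is known about which sequences do occur. Wagner found a local modification, the crown, which removes one element from a rank. Lewis \cite{Le} used it to produce uncountably many differential posets, and Dai, Deng, Shi, Wu and Yang \cite{D2} recently applied it, at most once in each rank, to a problem on multichains. The same authors \cite{D1} showed that for $r\geq 3$ the fourth rank can be smaller than that of $Y^r$. Stanley and Zanello regarded a characterization of all rank functions as out of reach. They also proved that the \emph{Interval Property} fails for $r=4$: two rank functions may differ in just one entry, although some intermediate value of that entry does not give a rank function.

The purpose of this paper is to show that, in a wide range of exponential growth, the eventual behavior of $p_n$ is subject to no restriction at all. In the first part, we prove a sufficient condition, by linear inequalities, for a sequence to be a rank function (Theorem \ref{suff}). We deduce that the Interval Property fails for every $r\geq 3$, and in every large rank.

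The second part contains our main result, Theorem \ref{main}. For each $r$ we give an explicit $\gamma_r<\varphi_r$ such that any sequence of positive integers whose consecutive ratios eventually stay in a compact subset of $(\gamma_r,\varphi_r)$ is \emph{equal}, for all large $n$, to the rank function of an $r$-differential poset. These intervals cover all real numbers greater than $21/4$. We then determine the possible growth rates above $21/4$, characterize up to constant factors the rank functions that grow faster than $\gamma_r^n$, and count all rank functions asymptotically. (For a result of a similar kind on permutation classes, see Vatter \cite{V}.)

We should say at once what is not proved here. We do not decide whether $Y^r$ has the smallest asymptotic growth, nor whether $p_{n+1}\leq rp_n+p_{n-1}$ always holds, and our constructions say nothing about growth rates below $1.54$. We return to these problems in the last section.

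\begin{definition}\label{diff}
Let $r$ be a positive integer. A locally finite graded poset $P=\bigcup_{n\geq 0}P_n$ with a least element is \emph{$r$-differential} if:
\begin{enumerate}
\item[(i)] any two distinct elements have as many common upper covers as common lower covers; and
\item[(ii)] every element has exactly $r$ more upper covers than lower covers.
\end{enumerate}
A finite graded poset of rank $n$ with a least element is $r$-differential \emph{up to rank $n$} if (i) and (ii) hold for the elements of rank less than $n$.
\end{definition}

We write $p_n=|P_n|$, and $C(y)$ for the set of upper covers of $y$. A \emph{singleton} is an element with exactly one lower cover, called its \emph{parent}. The following fact, from \cite{St}, follows by induction on the rank and will be used without mention.

\begin{lemma}
In a poset that is differential, or differential up to some rank, two distinct elements have at most one common lower cover and at most one common upper cover.
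\end{lemma}

Wagner's construction (\cite{St}, Proposition 6.1) extends a poset that is $r$-differential up to rank $n$ by one more rank. It adds, for each $y\in P_{n-1}$, an element $y^*$ whose set of lower covers is $C(y)$, together with $r$ singletons above each element of $P_n$. It therefore gives $p_{n+1}=rp_n+p_{n-1}$, and iterating it from a single point gives $Z(r)$. Accordingly, we define the \emph{defects} of any sequence $p_0,p_1,\dots$ as
$$k_n=rp_n+p_{n-1}-p_{n+1}\qquad (n\geq 1).$$
If $p_0=1$ and $p_1=r$, the sequence is recovered from its defects by
\begin{equation}\label{solve}
p_n=Z_n-\sum_{i=1}^{n-1}k_iZ_{n-1-i}.
\end{equation}

\section{Structural results}

In this section we construct differential posets with prescribed defects. We begin with a necessary condition, which is essentially the argument behind Byrnes' bound \cite{B}. Set $S_n=p_0+\dots+p_n$.

\begin{proposition}\label{betti}
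Let $P$ be an $r$-differential poset, and let $\Gamma_n$ be the Hasse graph of $P_n\cup P_{n+1}$. Set $\beta_n=k_1+\dots+k_n$. Then:
\begin{enumerate}
\item[(1)] $\Gamma_n$ is connected and has cycle rank $\beta_n$. In particular $\beta_n\geq 0$, with equality if and only if $\Gamma_n$ is a tree.
\item[(2)] The numbers $V_n=(S_n+1)+(S_{n-1}+1)/\varphi_r$ satisfy $V_{n+1}\leq \varphi_rV_n-\beta_n$ for all $n\geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). The graph $\Gamma_0$ is a star. If $\Gamma_{n-1}$ is connected, then by axiom (i) all of $P_n$ lies in one component of $\Gamma_n$, and hence $\Gamma_n$ is connected. By axiom (ii), $\Gamma_n$ has $rp_n$ more edges than $\Gamma_{n-1}$, so it has $rS_n$ edges. Its cycle rank is thus $rS_n-p_n-p_{n+1}+1$. This quantity vanishes for $n=0$, and increases by $k_n$ in passing from $n-1$ to $n$.

(2). The formula just obtained reads $S_{n+1}=rS_n+S_{n-1}+1-\beta_n$. Hence
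$$S_{n+1}+1\leq r(S_n+1)+(S_{n-1}+1)-\beta_n.$$
Now add $(S_n+1)/\varphi_r$ to both sides, and use $r+1/\varphi_r=\varphi_r$.
\end{proof}

A \emph{linear space} on a finite set $X$, where $|X|\geq 2$, is a collection $H$ of subsets of $X$ of cardinality at least 2, called \emph{lines}, such that any two points lie on exactly one line. It is \emph{trivial} if $X$ is its only line. These are the hypergraphs used in \cite{SZ} to describe ranks one and two. We define the \emph{cost} of $H$ as
$$\delta(H)=\sum_{L\in H}(|L|-1)-(|X|-1).$$
The \emph{load} that $H$ puts on a point is the number of lines through that point, minus 1. A trivial linear space has cost 0 and puts no load on any point.

The next lemma contains both Wagner's construction, where all the $H_y$ are trivial, and his crown, where one $H_y$ is a triangle.

\begin{lemma}\label{split}
Let $P$ be $r$-differential up to rank $n\geq 2$. For each $y\in P_{n-1}$ choose a linear space $H_y$ on $C(y)$. Suppose that, for every $x\in P_n$, the total load $\ell(x)$ put on $x$ by the $H_y$ is at most $r$. Let $P_{n+1}$ consist of:
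\begin{itemize}
\item one element for each line of each $H_y$, covering the points of that line; and
\item $r-\ell(x)$ singletons above each $x\in P_n$.
\end{itemize}
Then the resulting poset is $r$-differential up to rank $n+1$, and $k_n=\sum_y\delta(H_y)$.
\end{lemma}

\begin{proof}
Two elements of $P_n$ lie on exactly one common line if they have a common lower cover, and on none otherwise. This is axiom (i). If $x$ has $d$ lower covers, then it lies on $d+\ell(x)$ lines, so it has $d+r$ upper covers. This is axiom (ii). Finally,
$$p_{n+1}=\sum_y|H_y|+rp_n-\sum_x\ell(x)\qquad\text{and}\qquad \sum_x\ell(x)=\sum_y\Bigl(\sum_{L\in H_y}|L|-|C(y)|\Bigr),$$
which together give the formula for $k_n$.
\end{proof}

We refer to this operation as \emph{step $n$}, and say that $y$ is \emph{split} if $H_y$ is nontrivial. We identify a line with the corresponding element of $P_{n+1}$. Notice that no line is a singleton. Hence each element of $P_n$ is the parent of at most $r$ singletons, and $P_{n+1}$ contains exactly $rp_n-\sum_x\ell(x)$ singletons.

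Splitting uses up singletons, and singletons are what make later splittings possible. Our sufficient condition records this trade-off. Set $h=\lfloor r^2/4\rfloor$, and define the following constants, which depend only on $r$ and are used throughout the paper:
\begin{equation}\label{const}
(j,\lambda,\mu,c)=
\begin{cases}
(4,\ 3,\ 1,\ 0)&\text{if } r=1,\\
(2,\ 2h+1,\ hr,\ 3r^4)&\text{if } r\geq 2.
\end{cases}
\end{equation}

\begin{theorem}\label{suff}
Let $p_0=1,p_1=r,p_2,\dots$ be a sequence of integers with $k_1=\dots=k_5=0$. Suppose that, for each $n\geq 6$, either $k_n=0$ or
\begin{equation}\label{cond}
c\ \leq\ k_n\ \leq\ \mu p_{n-j}-\lambda k_{n-j}-c.
\end{equation}
Then this sequence is the rank function of an $r$-differential poset.
\end{theorem}

\begin{proof}
We start with $Z(r)$ up to rank 6, and apply Lemma \ref{split} for $n=6,7,\dots$. At step $n$ we must choose linear spaces of total cost $k_n$ with all loads at most $r$. If $k_n=0$ we split nothing, so assume that (\ref{cond}) holds.

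\emph{The case $r=1$.} We will only split elements with exactly three upper covers, using the triangle, whose lines are the three pairs. It has cost 1, and puts load 1 on each of its points. By induction, therefore, $P_{n-3}$ contains $p_{n-4}-3k_{n-4}$ singletons, and their parents are distinct.

Let $v$ be one of these singletons. It has two upper covers, so it was not split at step $n-2$. Thus there is an element $v^*\in P_{n-1}$ whose set of lower covers is $C(v)$, and $|C(v^*)|=3$.

If $v$ and $w$ are two distinct such singletons, then they have no common lower cover. By axiom (i), $C(v)\cap C(w)=\emptyset$. Hence $v^*$ and $w^*$ have no common lower cover, and by axiom (i) again, $C(v^*)\cap C(w^*)=\emptyset$. It follows that any $k_n$ of the elements $v^*$ can be split simultaneously, and by (\ref{cond}) there are enough of them.

\emph{The case $r\geq 2$.} We will only split singletons. A singleton has $r+1$ upper covers, and we use the following linear spaces on $r+1$ points. Choose a point $u$, the \emph{center}, and partition the other $r$ points into nonempty parts $A_1,\dots,A_t$, where $t\geq 2$. The corresponding \emph{fan} has as its lines the \emph{spokes} $A_i\cup\{u\}$, and the \emph{cross pairs} $\{x,x'\}$, where $x$ and $x'$ lie in different parts. If there are $m$ cross pairs, then the fan has cost $m$. It puts load $t-1$ on the center, and load $r-|A_i|$ on each point of $A_i$. The sum of these loads is $2m+t-1$.

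We call a fan \emph{ordinary} if its parts have sizes $\lceil r/2\rceil,\lfloor r/2\rfloor$; its cost is $h$. When $r\geq 3$, we also use a bounded number of fans that we designate as \emph{special}. These have parts of sizes $r-1,1$ or $r-2,1,1$, and costs $r-1$ or $2r-3$, respectively.

We claim that $k_n$ is the total cost of at most $k_n/h$ ordinary fans and at most $3r$ special fans. For $r=2$ this is clear, because $h=1$. For $r\geq 3$, the integers $r-1$ and $2r-3$ are coprime, so every integer $e\geq 2(r-2)^2$ is a nonnegative integer combination of them. Since $k_n\geq c$, we can subtract a nonnegative multiple of $h$ from $k_n$ so that the remainder $e$ satisfies
$$2(r-2)^2\leq e<2(r-2)^2+h\leq 3r(r-1).$$
This proves the claim. By induction, the sum of all the loads at any earlier step $i\geq 2$ was therefore at most
\begin{equation}\label{loads}
2k_i+k_i/h+6r.
\end{equation}

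Next, we describe how the fans are placed. Call a singleton $y\in P_{n-1}$ \emph{usable} if its parent $w$ was not given a special fan at step $n-1$. For such a $y$ we define a \emph{principal cover} $\pi(y)\in P_n$, which will always be the center when $y$ is split. If $w$ was not split, let $\pi(y)=w^*$. Otherwise $H_w$ is an ordinary fan. Its center $\pi(w)$ is a line, hence not a singleton, so $y$ lies on exactly one spoke. Let $\pi(y)$ be that spoke.

In either case, the upper covers of $y$ other than $\pi(y)$ are singletons, together with at most $\lceil r/2\rceil$ cross pairs of $H_w$. Whenever we put an ordinary fan on $C(y)$, we place all of these cross pairs in the part of size $\lceil r/2\rceil$. Each of them then receives load $\lfloor r/2\rfloor$ from this fan.

Call the set of singletons with a given parent a \emph{family}. A family has at most $r$ members, so at most $3r^2$ singletons of $P_{n-1}$ are not usable. By (\ref{loads}) with $i=n-2$, the number of usable singletons is at least
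$$rp_{n-2}-\frac{(2h+1)k_{n-2}}{h}-6r-3r^2\ \geq\ \frac{k_n+c}{h}-6r-3r^2\ \geq\ \frac{k_n}{h}+3r^2,$$
where we used (\ref{cond}) and $c/h\geq 12r^2$. Hence we can assign the special fans to usable singletons in distinct families, leave the other members of those families unsplit, and assign the ordinary fans to usable singletons in the remaining families.

It remains to bound the load on each $x\in P_n$. If $x$ is a singleton, then it is a point of at most one fan, and $\ell(x)\leq r-1$. Otherwise $x$ is a line of $H_w$ for some $w\in P_{n-2}$, and every split element covered by $x$ belongs to the family with parent $w$. There are three possibilities:
\begin{itemize}
\item That family has a special fan. Then $x$ is a point of at most one fan, and $\ell(x)\leq r-1$.
\item It has only ordinary fans, and $x$ is $w^*$ or a spoke. Then $x$ is the center of each fan containing it. There are at most $r$ such fans, each contributing 1, so $\ell(x)\leq r$.
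\item It has only ordinary fans, and $x$ is a cross pair. Then $x$ is a point of at most two fans, and $\ell(x)\leq 2\lfloor r/2\rfloor\leq r$.
\end{itemize}
Thus Lemma \ref{split} applies, and the proof is complete.
\end{proof}

\begin{example}\label{one}
Let $r=1$. Every integer sequence beginning $1,1,2,3,5,8,13$ and satisfying
$$0\leq k_n\leq p_{n-4}-3k_{n-4}\qquad (n\geq 6)$$
is a rank function. Always taking the largest permitted defect gives
$$1,1,2,3,5,8,13,19,29,43,64,100,\dots.$$
Since these conditions are linear in the $p_n$, the Interval Property holds within this set of rank functions.
\end{example}

For $r\geq 3$, some lower bound on a nonzero defect is really needed in (\ref{cond}). This fact extends the failure of the Interval Property, found in \cite{SZ} for $r=4$ and rank two.

\begin{corollary}\label{ip}
Let $r\geq 3$. For every sufficiently large $n$, there are two rank functions of $r$-differential posets that differ only in rank $n+1$, such that some intermediate value in that rank does not give a rank function.
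\end{corollary}

\begin{proof}
Consider the sequence whose only nonzero defect is $k_n=c$, and the sequence whose only nonzero defects are $k_{n+1}=rc$ and $k_{n+2}=c$. For $n$ large, both are rank functions by Theorem \ref{suff}. Both take the value $Z_{n+2}-rc$ in rank $n+2$, and $Z_{n+3}-(r^2+1)c$ in rank $n+3$. Therefore they differ only in rank $n+1$, where their values are $Z_{n+1}-c$ and $Z_{n+1}$. It suffices to show that no $r$-differential poset has $k_1=\dots=k_{n-1}=0$ and $k_n=1$.

In such a poset, $\Gamma_{n-1}$ would be a tree by Proposition \ref{betti}. In a tree, a set of two or more vertices that are pairwise at distance 2 has a common neighbor. By axiom (i), then, the lower covers of any nonsingleton of $P_{n+1}$ lie in a single set $C(y)$. Thus $P_{n+1}$ arises as in Lemma \ref{split}, and $k_n=\sum_y\delta(H_y)$.

Now suppose that a linear space $H$ on $m$ points has a line with $a$ points, where $2\leq a\leq m-1$. As in \cite{SZ}, counting this line and the lines meeting it gives
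$$\sum_{L\in H}(|L|-1)\geq (a-1)+a(m-a)\geq 2m-3.$$
Hence $\delta(H)\geq m-2$. Since $|C(y)|\geq r+1$, we conclude that $k_n=0$ or $k_n\geq r-1\geq 2$.
\end{proof}

\section{The exponential growth of $p_n$}

The goal of this section is to determine the possible asymptotic behavior of a fast-growing rank function. Fix $r$, write $\varphi=\varphi_r$, and keep the notation (\ref{const}). The function $t\mapsto r+1/t-t$ is decreasing for $t>0$, and vanishes at $\varphi$. Define $\gamma_r\in(1,\varphi)$ by
$$r+\frac1{\gamma_r}-\gamma_r=\frac{\mu}{\varphi^j+\lambda}.$$
The first values, with $\gamma_r$ rounded up and $\varphi_r$ rounded down, are:
$$\begin{array}{c|cccccc}
r&1&2&3&4&5&6\\ \hline
\gamma_r&1.546&2.224&2.961&3.679&4.473&5.243\\
\varphi_r&1.618&2.414&3.302&4.236&5.192&6.162
\end{array}$$
For $r$ large, $\gamma_r\sim 5r/6$, while $\varphi_r\sim r$.

\begin{lemma}\label{overlap}
For every $r\geq 6$, the intervals $(\gamma_s,\varphi_s)$ with $6\leq s\leq r$ cover $(21/4,\varphi_r)$.
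\end{lemma}

\begin{proof}
Since $\gamma_6<21/4$, it suffices to show that $\gamma_r<\varphi_{r-1}$ for all $r\geq 7$. The function $r+1/t-t$ equals 1 at $t=\varphi_{r-1}$, so we need $hr>\varphi_r^2+2h+1$. This holds because $\varphi_r^2<r^2+2$, and
$$h(r-2)\geq 5(r^2-1)/4\geq r^2+3.\qedhere$$
\end{proof}

Our key lemma says that a rank function can be made to follow a prescribed real sequence. It is not enough to round the defects of that sequence, since by (\ref{solve}) the errors would grow like $\varphi^n$. Instead, we correct the error at every step. Let $A=\varphi/(\varphi+\varphi^{-1})$, so that $|Z_n-A\varphi^n|<1$ for all $n$.

\begin{lemma}\label{track}
Let $\gamma_r<\gamma<\varphi$ and $\varepsilon>0$. For every sufficiently large $N$, the following holds. Let $(g_n)$ be any real sequence such that
$$g_n=A\varphi^n\ \text{ for } n\leq N,\qquad \gamma\leq g_{n+1}/g_n\leq\varphi\ \text{ for all } n.$$
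Define $p_n=Z_n$ for $n\leq N$, and
\begin{equation}\label{rule}
p_{n+1}=\min\bigl(\lfloor g_{n+1}\rfloor,\ rp_n+p_{n-1}-c\bigr)\qquad (n\geq N).
\end{equation}
Then $(p_n)$ is the rank function of an $r$-differential poset, and
$$(1-\varepsilon)g_n\leq p_n\leq g_n+1\qquad (n\geq N-4).$$
\end{lemma}

\begin{proof}
Set $\kappa=r+1/\gamma-\gamma$. Since $\gamma>\gamma_r$, we have $\kappa(\varphi^j+\lambda)<\mu$. Decreasing $\varepsilon$ if necessary, we may assume that
\begin{equation}\label{margin}
\kappa(\varphi^j+\lambda)<(1-\varepsilon)\mu.
\end{equation}

Clearly $p_n\leq g_n+1$ for all $n$. For the lower bound, set $\varepsilon_n=\sum_{i=N-4}^n(c+1)/g_i$. Since $g_i\geq A\gamma^i$, we can take $N$ so large, independently of $(g_n)$, that $\varepsilon_n\leq\varepsilon$ for all $n$. We claim that $p_n\geq(1-\varepsilon_n)g_n$ for $n\geq N-4$.

This is true for $n\leq N$, because there $p_n>g_n-1$. For $n\geq N$, observe that
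\begin{equation}\label{gg}
g_{n+1}\leq\varphi g_n=rg_n+g_n/\varphi\leq rg_n+g_{n-1}.
\end{equation}
By induction, we get $rp_n+p_{n-1}-c\geq(1-\varepsilon_n)g_{n+1}-c$. Therefore both terms in (\ref{rule}) are at least $(1-\varepsilon_{n+1})g_{n+1}$, which proves the claim.

We now check the hypotheses of Theorem \ref{suff}. We have $k_n=0$ for $n<N$, while for $n\geq N$,
$$k_n=\max\bigl(c,\ rp_n+p_{n-1}-\lfloor g_{n+1}\rfloor\bigr)\geq c.$$
Also, $rg_n+g_{n-1}-g_{n+1}\leq\kappa g_n$, and so $k_n\leq\kappa g_n+c+r+2$ for every $n$. Since $g_n\leq\varphi^jg_{n-j}$, it follows that
$$k_n+\lambda k_{n-j}+c\leq\kappa(\varphi^j+\lambda)g_{n-j}+K,$$
where $K$ depends only on $r$. If $N$ is large, then by (\ref{margin}) the right hand side is at most $(1-\varepsilon)\mu g_{n-j}\leq\mu p_{n-j}$ for all $n\geq N$. This is (\ref{cond}).
\end{proof}

We are now ready for our main result.

\begin{theorem}\label{main}
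Let $(a_n)$ be any sequence of positive integers such that
$$\gamma_r<\liminf_{n\to\infty}\frac{a_{n+1}}{a_n}\leq\limsup_{n\to\infty}\frac{a_{n+1}}{a_n}<\varphi_r.$$
Then there exists an $r$-differential poset with $p_n=a_n$ for all sufficiently large $n$.

In particular, every sequence of positive integers whose consecutive ratios converge to a real number greater than $21/4$ eventually coincides with the rank function of a differential poset.
\end{theorem}

\begin{proof}
Choose $\gamma$ and $\gamma'$ with
$$\gamma_r<\gamma<\liminf a_{n+1}/a_n\qquad\text{and}\qquad\limsup a_{n+1}/a_n<\gamma'<\varphi.$$
Choose $\varepsilon>0$ with $(1-\varepsilon)\varphi>\gamma'$, and then fix $N$ as in Lemma \ref{track}. For $M>N$ large enough, all the ratios $a_{n+1}/a_n$ with $n\geq M$ lie in $[\gamma,\gamma']$, and so does
$$\rho=\left(\frac{a_M}{A\varphi^N}\right)^{1/(M-N)}.$$
Apply the lemma to the sequence
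$$g_n=\begin{cases}
A\varphi^n& \text{if } n\leq N,\\
A\varphi^N\rho^{\,n-N}&\text{if } N\leq n\leq M,\\
a_n&\text{if } n\geq M.
\end{cases}$$
For all large $n$, the lower bound in the lemma and (\ref{gg}) give
$$rp_n+p_{n-1}-c\geq(1-\varepsilon)\varphi g_n-c\geq\gamma'g_n\geq g_{n+1}.$$
Thus the minimum in (\ref{rule}) is $\lfloor g_{n+1}\rfloor=a_{n+1}$, as desired. The last assertion follows from Lemma \ref{overlap}.
\end{proof}

\begin{example}
There is a 3-differential poset with exactly $3^n$ elements of rank $n$ for all large $n$. There is a 4-differential poset whose rank sizes are eventually the Catalan numbers, and a 1-differential poset whose rank sizes are eventually $\lfloor(8/5)^n\rfloor$. By the prime number theorem, for every $r$ there is an $r$-differential poset all but finitely many of whose rank sizes are prime.
\end{example}

The \emph{growth rate} of a differential poset is $\lim p_n^{1/n}$, when this limit exists.

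\begin{corollary}\label{rates}
Let $r\geq 6$. A real number $\gamma>21/4$ is the growth rate of an $r$-differential poset if and only if $\gamma\leq\varphi_r$.
\end{corollary}

\begin{proof}
The condition is necessary by part (2) of Proposition \ref{betti}, and $Z(r)$ has growth rate $\varphi_r$. If $21/4<\gamma<\varphi_r$, then by Lemma \ref{overlap} and Theorem \ref{main} there is, for some $s\leq r$, an $s$-differential poset $P$ with $p_n=\lfloor\gamma^n\rfloor$ for all large $n$. The product $P\times Y^{r-s}$ is $r$-differential \cite{St}. It has the same growth rate as $P$, because the rank function of $Y^{r-s}$ is subexponential.
\end{proof}

If one disregards constant factors, then no regularity of the ratios is needed, and our sufficient condition meets the necessary one. We write $f(n)\asymp g(n)$ if $f(n)/g(n)$ is bounded above and below by positive constants.

\begin{theorem}\label{iff}
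Let $f:\mathbb N\to\mathbb R^+$. Suppose that, for some $\gamma>\gamma_r$ and $C_1>0$, we have $f(n+m)\geq C_1\gamma^mf(n)$ for all $m,n\geq 0$. Then there exists an $r$-differential poset with $p_n\asymp f(n)$ if and only if, for some constant $C_2$,
\begin{equation}\label{upper}
f(n+m)\leq C_2\,\varphi_r^m f(n)\qquad\text{for all } m,n\geq 0.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $p_n\asymp f(n)$. Summing a geometric series, the hypothesis on $f$ gives $S_n=O(p_n)$, and hence $V_n=O(p_n)$. By Proposition \ref{betti}, $p_{n+m}\leq V_{n+m}\leq\varphi^mV_n$ for $n\geq 1$, and (\ref{upper}) follows.

Conversely, assume (\ref{upper}). We may suppose that $\gamma<\varphi$. Let $\chi(i)=\gamma^i$ for $i\geq 0$, and $\chi(i)=\varphi^i$ for $i\leq 0$. Define
$$F(n)=\sup_{m\geq 0}f(m)\chi(n-m).$$
The two bounds on $f$ give $f(n)\leq F(n)\leq\max(C_1^{-1},C_2)f(n)$. Since $\chi(i+1)/\chi(i)\in\{\gamma,\varphi\}$ for all $i$, we also have $\gamma\leq F(n+1)/F(n)\leq\varphi$. Now apply Lemma \ref{track} with $\varepsilon=1/2$, taking $g_n=A\varphi^NF(n)/F(N)$ for $n\geq N$.
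\end{proof}

Finally, we count rank functions. No assumption on their growth is made here.

\begin{theorem}\label{count}
Fix $r\geq 1$. Let $R_n$ be the number of sequences $(p_0,\dots,p_n)$ that begin the rank function of some $r$-differential poset. Then
$$\log R_n=\frac{n^2}{2}\log\varphi_r-n\log n+O(n).$$
\end{theorem}

\begin{proof}
By (\ref{solve}), such a sequence is determined by the nonnegative integers $\beta_1,\dots,\beta_{n-1}$. Iterating part (2) of Proposition \ref{betti}, and using $V_n>0$, we obtain
$$\sum_{i=1}^{n-1}\beta_i\varphi^{-i-1}\leq V_1/\varphi.$$
The unit cubes $\prod_i[\beta_i,\beta_i+1)$ are pairwise disjoint. They lie in the simplex defined by $x_i\geq 0$ and $\sum_ix_i\varphi^{-i-1}\leq K$, for a constant $K$ depending only on $r$. Comparing volumes gives
$$R_n\leq\frac{K^{n-1}}{(n-1)!}\prod_{i=1}^{n-1}\varphi^{i+1},$$
which is the desired upper bound.

For the lower bound, fix a small $\eta>0$ and a large $m_0\geq 6$, both depending only on $r$. For $m_0\leq i\leq n-1$, let $k_i$ be any integer with
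$$c\leq k_i\leq c+\eta\varphi^i/n,$$
and let all other defects be zero. An immediate induction shows that $\varphi^{m-1}\leq Z_m\leq\varphi^m$. Thus, by (\ref{solve}), for every $m$ we have
$$p_m\geq\varphi^{m-1}\Bigl(1-\sum_ik_i\varphi^{-i}\Bigr)\geq\varphi^{m-1}\Bigl(1-\eta-c\sum_{i\geq m_0}\varphi^{-i}\Bigr)\geq\frac{\varphi^{m-1}}{2}.$$
Hence, for $m\geq m_0$,
$$k_m+\lambda k_{m-j}+c\leq(\lambda+2)c+(\lambda+1)\eta\varphi^m\leq\mu\varphi^{m-j-1}/2\leq\mu p_{m-j}.$$
By Theorem \ref{suff}, each choice of the $k_i$ gives a rank function, and different choices give different sequences $(p_0,\dots,p_n)$. Therefore $R_n\geq\prod_{i=m_0}^{n-1}(\eta\varphi^i/n)$, and the theorem follows.
\end{proof}

\section{Open problems}

We close with some questions left open by the above results. The constant $21/4$ comes from our particular choice of linear spaces, and we have no reason to believe that it is optimal. Our posets always contain exponentially many singletons, so quite different ideas seem to be needed for growth rates near 1.

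\begin{question}\label{gap}
Is there a differential poset of subexponential growth that is not a power of $Y$? Are there differential posets with growth rates arbitrarily close to, but greater than, 1?
\end{question}

A negative answer to the first part would show that every $r$-differential poset is at least as large as $Y^r$ in all sufficiently high ranks. This is the asymptotic form of a conjecture of Stanley \cite{St,SZ}. The rankwise form is false for $r\geq 3$ by \cite{D1}, and remains open for $r=1,2$.

At the other extreme, all of our posets have nonnegative defects, whereas Proposition \ref{betti} only shows that the partial sums of the defects must be nonnegative. The difference between the two statements is the following question from \cite{St,SZ}, which asks whether $p_{n+1}\leq rp_n+p_{n-1}$.

\begin{question}
In any differential poset, is the cycle rank of $\Gamma_n$ a weakly increasing function of $n$?
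\end{question}

The proof of Corollary \ref{ip} uses the fact that, for $r\geq 3$, no splitting has cost 1. When $r\leq 2$ the triangle is available, and the argument breaks down. The case $r=1$ of our last question was raised in \cite{SZ}; see Example \ref{one} for a set of rank functions within which the answer is positive.

\begin{question}
Does the Interval Property hold for 1-differential posets, or for 2-differential posets?
\end{question}

\end{document}
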